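\documentclass[11pt,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1.}\ }{\hfill$\Box$\par\bigskip}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\Gr{{\mathbf G}}
\def\G{\Gamma}
\def\la{\lambda}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\Res{{\rm Res}}

\title{A counting approach to additive dimension and higher sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation
\end{center}

{\it \small
We give a short self--contained proof, with explicit constants, of Shkredov's theorem
bounding the sumsets $nA$ from below in terms of the additive dimensions of $A$.
It uses only counting and the inequality of arithmetic and geometric means.
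As an application, we obtain a stronger form of his estimate for the growth of small
multiplicative subgroups.
}

\section{Introduction}
\label{sec:introduction}

\subsection{Dimensions and the growth of sumsets}

Fix an abelian group $\Gr$ and a number $k\ge 1$.
We say that a finite set $\Lambda\subseteq\Gr$ is {\it $k$--dissociated} when its elements
satisfy no nontrivial relation $\sum_{\la\in\Lambda}\eps_\la\la=0$ with integers $|\eps_\la|\le k$.
For a finite set $A\subseteq \Gr$, the greatest cardinality of such a set $\Lambda\subseteq A$
is denoted by $\dim_k(A)$.
For $k=1$ one speaks of {\it dissociated} sets and of the {\it additive dimension} $\dim(A)$.
Throughout, $\log$ means $\log_2$.

A set of large dimension cannot have a small sumset. Indeed, Sanders \cite{Sanders} proved that
$|Z+A|\le K|Z|$ implies $\dim(A)\ll K\log|Z|$, and Schoen and Shkredov \cite{SS} gave a
combinatorial argument based on the Pl\"unnecke--Ruzsa inequality.
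(For recent energy estimates of this kind with linearly independent sets, see \cite{MSZ}.)
Shkredov \cite[Theorem 1]{Sh} extended this connection to all higher sumsets as follows.

\begin{theorem}\label{t:main}
There is an absolute constant $C>0$ with the following property.
Let $A\subseteq\Gr$ be a finite nonempty set, $d=\dim(A)$, and let $n$ be a positive integer. Then
\begin{equation}\label{f:stage1}
    |nA|\ge |A|\left(\frac{d}{C\log|A|}\right)^{n-1}
    \qquad\mbox{for}\qquad n\le C^{-1}\log|A|\,,
\end{equation}
\begin{equation}\label{f:stage2}
    |nA|\ge \left(\frac{d}{4n}\right)^{n-1}
    \qquad\mbox{for}\qquad C^{-1}\log|A|\le n\le d/4\,.
\end{equation}
Moreover, if $k=d\log d$ and $q=\dim_k(A)$, then
\begin{equation}\label{f:stage3}
    |(q^2\log q)\,A|\ge \exp(C^{-1}q\log q)\,.
\end{equation}
\end{theorem}

In \eqref{f:stage3} it is understood that $d\ge2$, so that $\dim_k$ is defined,
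and the number of summands is rounded down.

The proof in \cite[Section 3]{Sh} has two substantial ingredients.
Estimate \eqref{f:stage1} comes from the Pl\"unnecke--Ruzsa inequality.
Estimate \eqref{f:stage3} comes from the random matrix construction of Lev and Yuster \cite{LY},
which produces a large dissociated subset of a combinatorial cube.
Our proof needs neither of them, and it quotes no result from additive combinatorics.
We obtain \eqref{f:stage2} and \eqref{f:stage3} by direct counting,
and \eqref{f:stage1} is a special case of the next bound.

\begin{theorem}\label{t:binom}
Let $A,Z\subseteq\Gr$ be finite nonempty sets and let $m,t$ be positive integers. Then
\begin{equation}\label{f:binom}
    |Z+mA|\ge |Z|^{1-1/t}\binom{\lfloor \dim(A)/t\rfloor}{m}\,.
\end{equation}
\end{theorem}

This gives Theorem \ref{t:main} with $C=8$, and in fact a little more.
Estimate \eqref{f:stage1} holds for all $n\le\log|A|$, estimate \eqref{f:stage2} holds for all
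$n\le d$, and $q^2$ summands are enough in \eqref{f:stage3}.

The one step which needs an idea is Lemma \ref{l:direct}, on direct sums.
We follow the number of representations along a random walk.
The ratios of consecutive values telescope, and the mean of each ratio is bounded by the size of a sumset.
The statement of the lemma is not new, since it follows from Ruzsa's inequality for
different summands \cite{Ruzsa}
(see \cite{Petridis} and \cite{NNZ} for later approaches to the Pl\"unnecke--Ruzsa inequalities).
The point is that for direct sums one averaging suffices:
there are no magnification ratios, no extremal subset and no induction.
Our argument is modelled on the entropy inequality of Kaimanovich and Vershik \cite{KV},
although entropy does not appear in it.
The plan of comparing $Z+mA$ with long sums of dissociated elements is taken from \cite{SS,Sh}.

\subsection{An application}

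In \cite[Theorem 5]{Sh} Shkredov applied estimate \eqref{f:stage3} to very small subgroups of $\F_p^*$,
whose dimensions he bounded by means of results from \cite{K,KS}.
This part of the argument can also be made direct. Below $\varphi$ is Euler's function.

\begin{theorem}\label{t:subgroup}
Let $p$ be a prime, $\G$ a subgroup of $\F_p^*$, and $q$ a positive integer such that
$q\le\varphi(|\G|)$ and $q^{6q}<p$. Then
\[
    |q^2\,\G|\ge \max\{q^{q-2},\,q^{q/3}\}\,.
\]
\end{theorem}

Theorem \ref{t:subgroup} contains both parts of \cite[Theorem 5]{Sh}, see Corollary \ref{c:subgroup}.
In the first part it removes the upper restriction on $|\G|$.
The results of \cite{Sh} on energies and on sum--product problems are not considered here.

\section{Definitions and preliminaries}
\label{sec:definitions}

We write $nA=A+\dots+A$ ($n$ summands), $0A=\{0\}$ and $[n]=\{1,\dots,n\}$,
and we put $0\log 0=0$.
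The notation $a\ll b$ means $a=O(b)$ with an absolute constant.
A sum $B_1+\dots+B_t$ is {\it direct} if each of its elements has only one representation
$b_1+\dots+b_t$ with $b_j\in B_j$.

Three obvious facts will be used without comment.
First, $|jA|\le|nA|$ for $j\le n$, because $nA$ contains a translate of $jA$.
Second, if $\Lambda$ is $k$--dissociated, then the sums $\sum_{\la \in \Lambda} c_\la\la$
with integers $0\le c_\la\le k$ are pairwise distinct.
In particular, all subset sums of a dissociated set are distinct.
Third, $\binom{s}{m}\ge(s/m)^m$ for $1\le m\le s$.

The rest of this section is needed for Theorem \ref{t:subgroup} only.
For a nonzero polynomial $f=a\prod_i(x-\alpha_i)$, let $\|f\|_1$ be the sum of the absolute values of
its coefficients, and let $M(f)=|a|\prod_i\max\{1,|\alpha_i|\}$ be its Mahler measure.
The measure is multiplicative, it is at least $1$ on nonzero integer polynomials, and
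$M(f)\le\|f\|_1$, see \cite[Section 1.6]{BG}. Hence
\begin{equation}\label{f:factor}
    M(f)\le\|F\|_1 \qquad\mbox{whenever $f$ divides $F\neq 0$ in $\Z[x]$}\,.
\end{equation}
Also, the formula $\Res(f,G)=a^{\deg G}\prod_iG(\alpha_i)$ for the resultant gives
\begin{equation}\label{f:res}
    |\Res(f,G)|\le M(f)^{\deg G}\,\|G\|_1^{\deg f}\,.
\end{equation}

\section{Lower bounds for higher sumsets}
\label{sec:general}

We begin with the lemma on direct sums.

\begin{lemma}\label{l:direct}
Let $Z,B_1,\dots,B_t\subseteq\Gr$ be finite nonempty sets, and suppose that the sum
$B_1+\dots+B_t$ is direct. Then for some $j\in[t]$
\[
    |Z+B_j|\ge |Z|^{1-1/t}\,|B_j|\,.
\]
\end{lemma}
\begin{proof}
For $0\le j\le t$ let $r_j(x)$ be the number of representations $x=z+b_1+\dots+b_j$
with $z\in Z$ and $b_i\in B_i$.
Thus $r_0$ is the indicator function of $Z$, and $r_j(x)=\sum_{b\in B_j}r_{j-1}(x-b)$.
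Also $r_t(x)\le|Z|$, since by directness $x$ and $z$ determine $b_1,\dots,b_t$.

Choose $z\in Z$, $b_1\in B_1,\dots,b_t\in B_t$ uniformly and independently,
and put $x_j=z+b_1+\dots+b_j$. Then $r_j(x_j)\ge1$ for every $j$, and by the AM--GM inequality
\[
    \frac1t\sum_{j=1}^t\frac{r_{j-1}(x_{j-1})}{r_j(x_j)}
    \ge\left(\frac{r_0(x_0)}{r_t(x_t)}\right)^{1/t}\ge|Z|^{-1/t}\,.
\]
So one of the $t$ ratios, say the $j$th, has expectation at least $|Z|^{-1/t}$.
Fix $b_1,\dots,b_{j-1}$ so that this remains true of the expectation over $z$ and $b_j$,
and let $Y=Z+b_1+\dots+b_{j-1}$. Then
\[
    |Z|^{1-1/t}|B_j|
    \le\sum_{y\in Y}\sum_{b\in B_j}\frac{r_{j-1}(y)}{r_j(y+b)}
    \le\sum_{x\in Y+B_j}\frac{\sum_{b\in B_j}r_{j-1}(x-b)}{r_j(x)}
    =|Y+B_j|=|Z+B_j|\,.
\]
In the second inequality we substituted $x=y+b$ and dropped the condition $x-b\in Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:binom}]
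Put $s=\lfloor\dim(A)/t\rfloor$. We may assume that $s\ge m$.
Inside a largest dissociated subset of $A$ take disjoint sets $\Lambda_1,\dots,\Lambda_t$ of size $s$,
and let $B_j\subseteq mA$ consist of the sums of $m$ distinct elements of $\Lambda_j$.
Since subset sums are distinct, $|B_j|=\binom{s}{m}$ and the sum $B_1+\dots+B_t$ is direct.
Now apply Lemma \ref{l:direct}.
\end{proof}

For the third estimate we count the points of a box.

\begin{lemma}\label{l:box}
Let $q$ be a positive integer and let $A\subseteq\Gr$ be a finite set with $\dim_q(A)\ge q$. Then
$|q^2A|\ge\max\{q^{q-2},\,q^{q/3}\}$.
\end{lemma}
\begin{proof}
Let $\{\la_1,\dots,\la_q\}\subseteq A$ be $q$--dissociated.
The $q^q$ sums $c_1\la_1+\dots+c_q\la_q$ with $c_i\in[q]$ are distinct,
and each lies in $jA$ for some $j\in[q^2]$.
Therefore $q^q\le q^2\,|q^2A|$.
Finally, $q^{q-2}\ge q^{q/3}$ for $q\ge3$, while for $q\le 2$ we have $|q^2A|\ge|A|\ge q\ge q^{q/3}$.
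\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We take $C=8$.

Put $L=\log|A|$ and let $n\le L$.
Estimate \eqref{f:stage1} is trivial if $n=1$ or $d\le 8L$.
Otherwise put $m=n-1$ and $t=\lceil L/m\rceil$. Then $|A|^{1/t}\le2^m$ and $tm\le 2L<d$.
In particular, $\lfloor d/t\rfloor\ge m$ and $\lfloor d/t\rfloor\ge d/(2t)$.
Theorem \ref{t:binom} with $Z=A$ gives
\[
    |nA|\ge 2^{-m}|A|\left(\frac{d}{2tm}\right)^m\ge|A|\left(\frac{d}{8L}\right)^{n-1}\,.
\]

Now let $n\le d$. Counting the sums of $n$ distinct elements of a largest dissociated subset of $A$, we get
\[
    |nA|\ge\binom dn\ge\left(\frac dn\right)^n\ge\left(\frac{d}{4n}\right)^{n-1}\,,
\]
which is \eqref{f:stage2}.

Estimate \eqref{f:stage3} is trivial for $q\le1$, so let $q\ge2$.
We have $q\le d\le k$, and hence $\dim_q(A)\ge\dim_k(A)=q$.
As $q^2\log q\ge q^2$ and $(\ln2)/3>1/8$, Lemma \ref{l:box} yields
\[
    |(q^2\log q)\,A|\ge|q^2A|\ge q^{q/3}\ge\exp(8^{-1}q\log q)\,.
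\]
\end{proof}

\begin{remark}
Let $|Z|\ge2$ and $|Z+A|\le K|Z|$. Taking $m=1$ and $t=\lceil\log|Z|\rceil$ in \eqref{f:binom},
we recover the theorem of Sanders in the form $\dim(A)<(2K+1)\lceil\log|Z|\rceil$.
\end{remark}

\section{On the growth of multiplicative subgroups}
\label{sec:subgroups}

To apply Lemma \ref{l:box} to a subgroup we need a lower bound for its dimension.
The idea of passing from a short relation modulo $p$ to an algebraic number of small Mahler measure
goes back to Konyagin \cite{K}, see also \cite{BV}.
We combine it with Kronecker's classical argument for recognizing roots of unity.

\begin{lemma}\label{l:subgroup}
Let $\G$ be a subgroup of $\F_p^*$, and let $k,q$ be positive integers with $q\le\varphi(|\G|)$ and
$(kq)^{3q}<p$. Then $\dim_k(\G)\ge q$.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be the finite set of nonzero integer polynomials of degree less than $q$
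with coefficients in $[-k,k]$.
If some $\gamma\in\G$ is not a root modulo $p$ of any member of $\mathcal P$, then
$1,\gamma,\dots,\gamma^{q-1}$ are distinct and $k$--dissociated, and we are done.
Suppose that there is no such $\gamma$.
Let $g$ generate $\G$, and for each $i\ge0$ choose $F_i\in\mathcal P$ with $F_i(g^{2^i})=0$ in $\F_p$.

Since $k<p$, no $F_i$ is constant, and $F_0$ has a nonconstant irreducible factor $f_0\in\Z[x]$
with $f_0(g)=0$ in $\F_p$.
Let $\alpha$ be a complex root of $f_0$. Then $\alpha\ne0$, because $g\ne0$.
For $i\ge1$ let $f_i\in\Z[x]$ be the primitive minimal polynomial of $\alpha^{2^i}$.
By Gauss's lemma $f_0(x)$ divides $f_i(x^{2^i})$ in $\Z[x]$, so $f_i(g^{2^i})=0$ in $\F_p$.

We claim that $F_i(\alpha^{2^i})=0$ for all $i$. This is clear for $i=0$.
If it holds for some $i$, then $f_i$ divides $F_i$ in $\Z[x]$.
Thus $\deg f_i<q$, and $M(f_i)\le kq$ by \eqref{f:factor}.
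The polynomials $f_i$ and $G(x)=F_{i+1}(x^2)$ have the common root $g^{2^i}$ modulo $p$,
so $p$ divides their resultant. On the other hand, \eqref{f:res} gives
\[
    |\Res(f_i,G)|\le(kq)^{2q}(kq)^{q}<p\,.
\]
Hence the resultant is zero. As $f_i$ is irreducible, it divides $G$,
and so $F_{i+1}(\alpha^{2^{i+1}})=0$. The claim follows.

Since $\mathcal P$ is finite, two of the numbers $\alpha^{2^i}$ coincide.
Thus $\alpha$ is a root of unity, of order $s$, say.
Then $f_0$ divides $x^s-1$ in $\Z[x]$, so $g^s=1$ and $|\G|$ divides $s$.
We arrive at $\varphi(|\G|)\le\varphi(s)=\deg f_0<q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:subgroup}]
Lemma \ref{l:subgroup} with $k=q$ gives $\dim_q(\G)\ge q$, and Lemma \ref{l:box} applies.
\end{proof}

It remains to choose $q$. We put $\ell=\log p/\log\log p$.

\begin{corollary}\label{c:subgroup}
Let $p$ be a sufficiently large prime and let $\G$ be a subgroup of $\F_p^*$.
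\begin{enumerate}
\item If $\varphi(|\G|)\log|\G|\ge\log p$, then $|n\G|\ge p^{1/6-o(1)}$ for some $n\le\ell^2$.
\item If $|\G|\le\log p$, then $\log|n\G|\gg\log|\G|\cdot\min\{\varphi(|\G|),\ell\}$
for some $n\le\varphi^2(|\G|)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $q=\min\{\varphi(|\G|),\lfloor\ell/6\rfloor\}$ and $n=q^2$.
Then $q^{6q}<(\log p)^{\ell}=p$, so Theorem \ref{t:subgroup} applies.
We use the elementary bound $\varphi(N)\ge\sqrt{N/2}$.

In the first case $\varphi(|\G|)\ge\ell/2$.
This follows from the hypothesis if $|\G|\le\log^2p$, and from the elementary bound otherwise.
Hence $q=\lfloor\ell/6\rfloor$ and $|n\G|\ge q^{q-2}=p^{1/6-o(1)}$.

In the second case we may assume that $|\G|\ge3$, since otherwise $n=1$ and the claim is trivial.
Then $q\ge2$. Also $q\ge\sqrt{|\G|/2}$, because $\lfloor\ell/6\rfloor\ge\sqrt{\log p}$ for large $p$.
Thus $|\G|\le q^3$, and $|n\G|\ge q^{q/3}\ge|\G|^{q/9}$.
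\end{proof}

For bounded $p$ both assertions of \cite[Theorem 5]{Sh} are trivial,
so Corollary \ref{c:subgroup} implies that theorem in full.

\end{document}
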